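# Siebert's formula for arbitrary virtual pullbacks and their composites

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Webb proved Siebert's formula for the virtual pullback along a morphism of Deligne–Mumford type whose obstruction theory has a global resolution. We remove both hypotheses, keeping integer coefficients. We also prove the formula for a composite of two virtual pullbacks. It follows that virtual pullbacks are functorial as soon as the K-theory classes of the obstruction theories add up, with no compatible triple required.

## 1. Introduction

A *stack* is an algebraic stack of finite type over a field, as in [Kr], and $A_*$ denotes Kresch's Chow groups with integer coefficients. A stack is *stratified* if it has a stratification by global quotient stacks, or equivalently has affine stabilizers [Kr, Prop. 3.5.9]. The group $A_d(Y)$ is generated by the classes
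$$[V,F,T]=q_*(p^*)^{-1}i_*[V],\qquad V\xrightarrow{\,i\,}F\xrightarrow{\,p\,}T\xrightarrow{\,q\,}Y .$$
Here $q$ is projective, $F$ is a vector bundle, $V\subset F$ is an integral closed substack, and $d=\dim V-\operatorname{rk}F$.

A *perfect obstruction theory* for $f:X\to Y$ is a map $\phi:E\to L_f$ to the cotangent complex, with cone in $D^{\le -2}$, where $E$ is perfect of Tor-amplitude in $[-1,\infty)$. The amplitude then lies in $[-1,1]$. It lies in $[-1,0]$ if $f$ is of Deligne–Mumford (DM) type.

### Previous results

Following Fulton [Fu, Ex. 4.1.8, 4.2.6], Siebert [Si, Thm 4.6] expressed the virtual class of [BF] through the Chern classes of $E$ and Fulton's canonical class. He assumed a global embedding and a global resolution. Thomas [Th] proved a K-theoretic analogue.

The most general version I know is due to Lu and Webb [LW]. They prove formula (1) below for Manolache's virtual pullback [Ma], for stratified $X$, under two further assumptions:

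* $f$ is of DM type;
* $E$ is globally isomorphic to a two-term complex of vector bundles.

Beyond DM type, Aranha and Pstrągowski [AP, Thm 1.1] construct an integral virtual class, again assuming a global resolution; see also [Po]. Khan [Kh] constructs virtual pullbacks in motivic Borel–Moore homology for quasi-smooth morphisms of derived stacks. I know of no Siebert formula in these settings.

The functoriality $(gf)^!=f^!g^!$ is known for DM-type morphisms whose obstruction theories form a *compatible triple*, that is, a distinguished triangle mapping to the triangle of cotangent complexes [KKP], [Ma, Thm 4.8].

### New results

Let $X$ be stratified. In §4 we construct Chern classes for all elements of $K_0(X):=K_0(\operatorname{Perf}X)$. In §6 we attach to every morphism $X\to Y$ a Segre class $s(X/Y)\in\prod_dA_d(X)$ of its intrinsic normal cone. This needs no embedding, presentation or obstruction theory. Put
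$$s(f;V,F,T)=q_*(p^*)^{-1}i_*\,s(X_V/V),$$
where $X_V=X\times_YV$ and $i,p,q$ also denote their base changes to $X$. Under the hypotheses of [LW], these Chern and Segre classes are the ones used there. Write $\{-\}_n$ for the component of dimension $n$.

**Theorem A.** *Let $f:X\to Y$ be any morphism of stacks with $X$ stratified, and let $\phi:E\to L_f$ be any perfect obstruction theory. Specialization to the normal cone and intersection with the zero section define a homomorphism $f^!_\phi:A_d(Y)\to A_{d+\operatorname{rk}E}(X)$. It commutes with flat pullback and projective pushforward, and it is Manolache's virtual pullback when $f$ is of DM type. For every generator of dimension $d$,*
$$f^!_\phi[V,F,T]=\big\{c(E^\vee)^{-1}\cap s(f;V,F,T)\big\}_{d+\operatorname{rk}E},\tag{1}$$
*and the components of smaller dimension vanish. In particular, $f^!_\phi$ depends only on $f$ and $[E]\in K_0(X)$.*

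The remaining hypothesis, that $X$ is stratified, is the one under which Manolache's pullback is defined.

**Theorem B.** *Let $X\xrightarrow{f}Y\xrightarrow{g}Z$ be morphisms of stacks with $X$ and $Y$ stratified. Let $E_f,E_g$ be perfect obstruction theories for $f,g$, and put $G=E_f\oplus f^*E_g$. For every generator of $A_d(Z)$,*
$$f^!g^![V,F,T]=\big\{c(G^\vee)^{-1}\cap s(gf;V,F,T)\big\}_{d+\operatorname{rk}G}.$$

Theorem B does not assume that $gf$ has a perfect obstruction theory. If it has one, comparing the two theorems gives the following.

**Corollary C.** *If $gf$ has a perfect obstruction theory $E_{gf}$ with $[E_{gf}]=[E_f]+f^*[E_g]$ in $K_0(X)$, then $(gf)^!=f^!g^!$.*

For example, let $f:X\to Y$ be a base change of a regular embedding $\Delta$ with normal bundle $\mathcal N$. Suppose $X$ and $Y$ have perfect obstruction theories over a pure-dimensional $Z$ with $[E_X]=[E_Y|_X]-[\mathcal N^\vee|_X]$. Then $[X]^{\rm vir}=\Delta^![Y]^{\rm vir}$. The Splitting Axiom of Gromov–Witten theory is the case where $\Delta$ is the diagonal of the target, and the normalization sequence at the node gives the required identity in $K_0$. The commuting square of obstruction theories constructed in [LW, §4] is not needed.

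The resolution hypothesis can fail even for lci morphisms of schemes. Let $Y$ be the plane with doubled origin and $I$ the ideal of one origin. By Hartogs' theorem, a map from a vector bundle to $I\subset\mathcal O_Y$ vanishes at both origins, so it is not onto $I$. The morphism $X=\operatorname{Spec}\operatorname{Sym}I\to Y$ is lci, and $\Omega_{X/Y}$ restricts to $I$ on the zero section. Thus it has a perfect obstruction theory, but none with a global resolution.

### Sources of the method

We resolve two-term complexes on open subsets of vector bundle stacks, adapting the approximations of Totaro and Edidin–Graham [EG]. We define Segre classes by blowing up until the main component of an abelian cone stack becomes smooth over the base.

Related uses of blowups occur in [CL] and [HL]. Descent along envelopes follows Kimura [Ki], and is used for Chern classes of perfect complexes on schemes in [St]. The scaling action appears in [Th]. The double deformation space in §8 comes from [KKP].

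## 2. Preliminaries

Complexes are objects of stable ∞-categories, with cohomological indexing, and their pullbacks are derived. Ranks and relative dimensions are taken to be constant; otherwise one works on connected components. *Projective* means a closed embedding followed by the projectivization of a coherent sheaf, as in [Kr]. A *modification* is a projective birational morphism of integral stacks.

### 2.1. Kresch's groups

Let $A^\circ_*$ denote cycles modulo divisors of rational functions. We use the following facts from [Kr, §2], most of them collected in Theorem 2.1.12 there.

* There is a map $A_*^\circ\to A_*$ compatible with flat pullback and projective pushforward. These two operations commute in cartesian squares.
* The excision sequence is exact, and $A_d(X)=0$ for $d>\dim X$.
* Pullback to a vector bundle is an isomorphism. Over a stratified stack, so is pullback to a vector bundle stack.
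* The projective bundle theorem holds, and vector bundles have Chern classes satisfying the usual identities. In particular $0_*a=p^*(c_{\rm top}(F)\cap a)$ for a bundle $p:F\to X$.

Stratified stacks are stable under products and under passing to the source of a representable morphism.

### 2.2. Cycles on higher stacks

A *higher stack* is an underived higher Artin stack of finite type, as in [AP]. On these we use only cycles and the groups $A^\circ_*$, defined as for stacks. Flat pullback and projective pushforward are defined as usual. Identities between cycles can be checked on a smooth atlas.

Let $t:\mathcal M\to\mathbb A^1$ be a function on a higher stack. For an integral closed $V\subset\{t\neq0\}$, put
$$\operatorname{sp}_t[V]=\operatorname{div}_{\overline V}(t),$$
a cycle on $\{t=0\}$. The map $\operatorname{sp}_t$ commutes with flat pullback and projective pushforward.

**Lemma 2.1.** *(a) The map $\operatorname{sp}_t$ descends to $A^\circ_*$.*

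*(b) If $u$ is a second function and $\alpha$ is a cycle on $\{tu\ne0\}$, then $\operatorname{sp}_t\operatorname{sp}_u\alpha=\operatorname{sp}_u\operatorname{sp}_t\alpha$ in $A_*^\circ(\{t=u=0\})$.*

*Proof.* Nonzero rational functions $a,b$ on a variety have a tame symbol $\partial_D(a,b)\in k(D)^*$ along each prime divisor $D$. It is antisymmetric, it equals $(a|_D)^{\operatorname{ord}_Db}$ if $a$ is a unit along $D$, and
$$\sum_D\operatorname{div}_D\partial_D(a,b)=0;$$
see [Ro, §3] and [Kr2]. Tame symbols commute with smooth pullback. So they descend from an atlas to any integral higher stack, with the same properties.

For (a), let $r$ be a rational function on an integral $W\subset\{t\ne0\}$, and apply the identity to $(t,r)$ on $\overline W$. The divisors not contained in $\{t=0\}$ contribute $\operatorname{sp}_t\operatorname{div}(r)$. The others contribute a rational equivalence on $\{t=0\}$.

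For (b), take $\alpha=[V]$ and apply the identity to $(t,u)$ on $\overline V$. The divisors on which only $u$ vanishes contribute $\operatorname{sp}_t\operatorname{sp}_u[V]$. Those on which only $t$ vanishes contribute $-\operatorname{sp}_u\operatorname{sp}_t[V]$. Those on which both vanish contribute a rational equivalence on $\{t=u=0\}$. ∎

### 2.3. Linear stacks

For $L\in D^-_{\rm coh}(X)$, let $N(L)\to X$ be the higher stack
$$S\longmapsto\operatorname{Map}(L_S,\mathcal O_S[1]).$$
It commutes with base change, depends only on $\tau_{\ge-1}L$, and carries a scaling action of $\mathbb G_m$. If $L$ is a complex of finite free modules, then $\operatorname{Spec}\operatorname{Sym}\operatorname{coker}(L^{-2}\to L^{-1})$ is a smooth atlas.

Call a perfect complex *admissible* if its Tor-amplitude lies in $[-1,\infty)$, and *two-term* if it lies in $[-1,0]$. Both conditions are local. For admissible $E$, the map $N(E)\to X$ is smooth of relative dimension $-\operatorname{rk}E$, and its cotangent complex is the pullback of $E[-1]$. For two-term $E$, it is the vector bundle stack $h^1/h^0(E^\vee)$.

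An *obstruction map* is a map of complexes with cone in $D^{\le-2}$. Consider a triangle $L'\to L\to K$.

**(L1)** If $K$ is admissible, then $\rho:N(L)\to N(L')$ is smooth and surjective. Indeed, $\operatorname{Ext}^2(K_S,\mathcal O_S)=0$ for affine $S$, so $\rho$ is a torsor under $N(K)$.

If $K$ has Tor-amplitude in $[0,\infty)$, then $\rho^*$ is bijective on cycles and on $A_*^\circ$. In this case $\operatorname{Ext}^1(K_S,\mathcal O_S)$ vanishes too, so the two stacks have the same sheaf $\pi_0$. They therefore have the same open and closed substacks, with the same functions on them.

**(L2)** If $L'\to L$ is an obstruction map, then $j:N(L)\to N(L')$ is a closed embedding. It is the preimage of the zero section under $N(L')\to\operatorname{Spec}\operatorname{Sym}h^{-2}(K)$.

If moreover $L$ and $L'$ are admissible, then $K=Q[2]$ with $Q$ locally free. The map from $N(L')$ to the vector bundle $Q^\vee$ is then smooth, by (L1) applied to $Q[1]\to L'\to L$.

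### 2.4. Normal cones

We use the normal cone and deformation space of a morphism $h:\mathcal X\to\mathcal Y$ of higher stacks, constructed in [AP] (see Theorems 1.3–1.5 there). They extend the classical constructions for closed embeddings of schemes. They preserve smooth maps of pairs, smooth surjections of pairs, and pullbacks along smooth maps of pairs. In DM type the cone is that of [BF].

**(D1)** The normal cone $\mathfrak C_h=\mathfrak C_{\mathcal X/\mathcal Y}$ is a closed $\mathbb G_m$-invariant substack of $N(L_h)$. If $\pi:\mathcal Y\to\mathcal Y'$ is smooth, then $\mathfrak C_h$ is the preimage of $\mathfrak C_{\pi h}$ under $N(L_h)\to N(L_{\pi h})$.

**(D2)** There are maps $\mathcal X\times\mathbb P^1\to M_h\to\mathcal Y\times\mathbb P^1$, with $M_h$ flat over $\mathbb P^1$. Away from $0$, the second map is an isomorphism and the first is $h\times\mathrm{id}$. Over $0$, the first map is the zero section $\mathcal X\to\mathfrak C_h$.

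**(D3)** For any $W\to\mathcal Y$, the map $L_h|_{\mathcal X_W}\to L_{\mathcal X_W/W}$ is an obstruction map, and $M_{\mathcal X_W/W}\to M_h\times_{\mathcal Y}W$ is a closed embedding.

The first assertion in (D3) is the usual base change property of cotangent complexes. For the second, the compatibility with smooth covers reduces us to a closed embedding of schemes and a scheme $W$. There it is the surjectivity of the map of Rees algebras.

## 3. Modifications and operations

Let $Z$ be an integral stack. Call a coherent sheaf on $Z$ *mild* if it is smooth-locally isomorphic to $\mathcal O^a\oplus\operatorname{coker}A$, where $A$ is a square matrix whose determinant is a nonzerodivisor. A mild sheaf is locally free modulo torsion. It has Tor-dimension at most $1$, so it is a two-term complex. We will use that the kernel of a surjection between sheaves of Tor-dimension at most $1$ again has Tor-dimension at most $1$.

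A complex $L\in D^-_{\rm coh}(Z)$ is *$m$-mild* if $h^i(L)$ is mild for all $i\ge m$. It is *mild* if this holds for all $i$.

**Lemma 3.1.** *Given $m$, finitely many objects of $D^-_{\rm coh}(Z)$ become $m$-mild on some modification of $Z$. Finitely many perfect complexes become mild.*

*Proof.* Under a dominant map of integral stacks, the determinants $\det A$ remain nonzerodivisors. So mild sheaves pull back to mild sheaves and have no higher derived pullbacks. By the hyper-Tor spectral sequence, if $L$ is $(l+1)$-mild then $h^i(L)$ commutes with dominant pullback for $i\ge l$. By descending induction, it suffices to make the ordinary pullback of one coherent sheaf mild.

Blow up its first nonzero Fitting ideal. Locally this ideal is then generated by a single minor $\det A$ of a presentation matrix, and all larger minors vanish. By Cramer's rule, row and column operations reduce the matrix to $\left(\begin{smallmatrix}A&0\\0&0\end{smallmatrix}\right)$.

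For perfect complexes, take $m$ below their Tor-amplitudes. ∎

An *envelope* of $T$ is a projective morphism $T'\to T$ having sections over the strata of some finite stratification of $T$ by reduced locally closed substacks. Envelopes are stable under base change and composition. By noetherian induction, if we choose a modification of each integral closed substack of $T$, a finite disjoint union of these is an envelope.

Let $X$ be stratified and let $\mathcal N\to X$ be a higher stack. A *cycle operation* is a family of homomorphisms
$$\theta_T:A_*^\circ(\mathcal N_T)\to A_*(T),$$
indexed by stratified stacks $T\to X$, that commutes with flat pullback and projective pushforward.

**Lemma 3.2.** *(a) For an envelope $\pi:T'\to T$, the following sequence is exact:*
$$A^\circ_*(\mathcal N_{T'\times_TT'})\xrightarrow{p_{1*}-p_{2*}}A^\circ_*(\mathcal N_{T'})\xrightarrow{\pi_*}A^\circ_*(\mathcal N_T)\to0 .$$

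*(b) Suppose some stratified stacks over $X$ are declared good. Assume that finite disjoint unions of good stacks are good, that stratified stacks over good ones are good, and that every integral stratified stack over $X$ has a good modification. Then a cycle operation defined on good stacks extends uniquely to all stratified stacks over $X$.*

*Proof.* (a) An integral closed $V\subset\mathcal N_T$ lies generically over one stratum. The section over that stratum gives a closed $\widetilde V\subset\mathcal N_{T'}$ mapping birationally to $V$. Hence cycles and rational equivalences lift.

Let $W\subset\mathcal N_{T'}$ be integral with image $V$, and write $\pi_*[W]=e[V]$. The same section gives $W''\subset\mathcal N_{T'\times_TT'}$ with $p_{1*}[W'']=[W]$ and $p_{2*}[W'']=e[\widetilde V]$. So every cycle killed by $\pi_*$ lies in the image of $p_{1*}-p_{2*}$. Since rational equivalences lift, (a) follows.

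(b) Choose a good envelope $\pi:T'\to T$. The map $\pi_*\theta_{T'}$ kills the image of $p_{1*}-p_{2*}$. So there is a unique $\theta_T$ with $\theta_T\pi_*=\pi_*\theta_{T'}$. Two envelopes give the same map, by comparison with their fibre product.

For a flat or projective $S\to T$, the stack $S\times_TT'$ is a good envelope of $S$. Compatibility for $S\to T$ follows from compatibility for $S\times_TT'\to T'$ and the surjectivity in (a). ∎

By (a) and Lemma 3.1, an identity between cycle operations may be checked on integral stacks on which finitely many given perfect complexes are mild.

Now let $X\to Y$ be a morphism of stacks. An *operation* is a family of homomorphisms $A_*(T)\to A_*(X_T)$ that commutes with flat pullback and projective pushforward. It is indexed by the stacks $T\to Y$ for which $X_T$ is stratified. By the form of the generators $[V,F,T]$, two operations agree if every integral $V$ has a modification $V'$ on whose fundamental class they agree.

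**Lemma 3.3.** *A family $\theta_T:A_*^\circ(T)\to A_*(X_T)$ that commutes with flat pullback and projective pushforward extends uniquely to an operation.*

*Proof.* We recall the definition in [Kr, §2.1]. The group $\widehat A_*(S)$ is the colimit of the groups $A^\circ_*(F)$, over vector bundles $p:F\to S$ and pullbacks along surjections. The maps $(p^*)^{-1}\theta_F$ therefore define $\widehat\theta_S:\widehat A_*(S)\to A_*(X_S)$.

An element of $A_*(T)$ is represented by a projective $q:S\to T$ and a class $\alpha\in\widehat A_*(S)$. Send it to $q_*\widehat\theta_S(\alpha)$. This respects inclusions of components of $S$.

The remaining relations are $p_{1*}\beta_1=p_{2*}\beta_2$. Here $p_1,p_2:S'\to S$ are projective with $qp_1\cong qp_2$, each $\beta_i$ is a naive class on a bundle pulled back along $p_i$, and $\beta_1,\beta_2$ have the same image $\beta\in\widehat A_*(S')$. Both sides are sent to $(qp_1)_*\widehat\theta_{S'}(\beta)$, so the map is well defined.

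Pushforward and pullback are defined on representatives, by composition and by base change. Hence the extension commutes with them. Uniqueness was noted above. ∎

## 4. Chern classes of perfect complexes

**Proposition 4.1.** *For stratified $X$ and $\xi\in K_0(X)$, there are operations $c_i(\xi):A_d(T)\to A_{d-i}(T)$, for $T$ stratified over $X$. They depend only on $\xi_T$, commute with each other, satisfy $c_0=1$ and $c(\xi+\eta)=c(\xi)c(\eta)$, and agree with Kresch's classes for vector bundles.*

*Proof.* **Step 1: two-term complexes.** An *$m$-approximation* $u:U\to T$ is an open substack of a vector bundle stack over $T$ whose complement has codimension greater than $m$ in every fibre. Such approximations are stable under base change and under fibre products over $T$. By homotopy invariance, excision and vanishing above the dimension, $u^*$ is an isomorphism on $A_d(T)$ for $d\ge\dim T-m$.

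A *resolution* of a two-term complex $P$ is a map $B\to P$ from a vector bundle that is surjective on $h^0$. Its fibre $A$ has Tor-amplitude in $[0,1]$ and $h^1(A)=0$. So $A$ is a vector bundle and $P\simeq[A\to B]$.

For every $m$, the complex $P$ has a resolution on some $m$-approximation. To see this, consider the vector bundle stack $N(P^\vee[1]^{\oplus l})$, which parametrizes maps $\mathcal O^l\to P$. Let $U$ be the open locus where the map is surjective on $h^0$. Over a point $x$ with $\dim h^0(P\otimes k(x))=e$, the complement is empty or has codimension $l-e+1$. Since $e$ is bounded on $T$, any large $l$ works.

For $a\in A_d(T)$, take $m\ge\dim T-d+i$ and define $c_i(P)\cap a$ by
$$u^*(c_i(P)\cap a)=\big(c(B)c(A)^{-1}\big)_i\cap u^*a.$$
To compare two choices, pass to the fibre product of the approximations. If $B_1,B_2$ are resolutions, so is $B_1\oplus B_2$. Its fibre is an extension of $B_2$ by $A_1$, and also of $B_1$ by $A_2$. So the definition is independent of choices. Since approximations are stable under base change and products, the $c_i(P)$ are operations and commute with each other.

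Let $P'\to P\to P''$ be a triangle of two-term complexes. On a common approximation, choose resolutions $B'\to P'$ and $B\to P$. Then $B'\to B'\oplus B\to B$ resolves the triangle term by term, and the three fibres form a short exact sequence of bundles. Hence
$$c(P)=c(P')c(P'').\tag{2}$$

**Step 2: relations in $K_0$.** Suppose the $P_j$ are two-term and $\sum n_j[P_j]=0$ in $K_0(T)$. We claim that $\prod c(P_j)^{n_j}=1$.

The relation is a consequence of finitely many triangles of perfect complexes. Since we are comparing operations, Lemma 3.1 lets us work on an integral stack where all the complexes involved are mild. For a mild perfect complex $E$, put
$$\tilde c(E)=\prod_i c(h^iE)^{(-1)^i}.$$
In the long exact cohomology sequence of a triangle of mild complexes, every kernel has Tor-dimension at most $1$, by descending induction. So (2) shows that $\tilde c$ is multiplicative on such triangles.

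If $P$ is two-term and mild, then $h^{-1}P$ is torsion-free and hence locally free. Applying (2) to $(h^{-1}P)[1]\to P\to h^0P$ gives $\tilde c(P)=c(P)$. This proves the claim.

**Step 3: the general case.** Call $T$ good if $\xi_T$ is an integer combination of two-term complexes. Step 2 defines $c(\xi)$ on good stacks. A mild perfect complex is the alternating sum of its cohomology sheaves, so good modifications exist. Lemma 3.2 with $\mathcal N=X$, followed by Lemma 3.3, extends each $c_i(\xi)$ to an operation. The asserted identities can be checked on fundamental classes of good stacks, where they hold by Steps 1 and 2. ∎

## 5. Intersection with the zero section

**Proposition 5.1.** *For admissible $E$ on a stratified stack $X$, there is a cycle operation*
$$0_E^!:A_n^\circ(N(E)_T)\to A_{n+\operatorname{rk}E}(T),$$
*depending only on $E_T$, with the following properties.*

**(Z1)** *If $E$ is two-term, then $0^!_E=(p^*)^{-1}$, where $p:N(E)\to X$.*

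**(Z2)** *If $E'\to E$ is a map of admissible complexes with admissible cone, then $0_E^!\rho^*=0^!_{E'}$.*

**(Z3)** *If $E'\to E$ is an obstruction map of admissible complexes, with cone $Q[2]$, then $0^!_{E'}j_*=c_{\rm top}(Q^\vee)\cap0^!_E$.*

*Proof.* A *model* of $E$ over $T$ is a map $P\to E_T$, with $P$ two-term, whose cone has Tor-amplitude in $[0,\infty)$. Models are stable under pullback. By (L1), a model defines a cycle operation over $T$:
$$\theta^P:A^\circ_*(N(E_T))\xrightarrow{(\rho^*)^{-1}}A_*^\circ(N(P))\to A_*(N(P))\xrightarrow{(p^*)^{-1}}A_*(T).$$

Write $\operatorname{Ob}(E)=h^1(E^\vee)$, and note that $E^\vee\in D^{\le1}$. If $\operatorname{Ob}(E)$ has Tor-dimension at most $1$, dualizing $E^\vee\to\operatorname{Ob}(E)[-1]$ gives a model
$$P_E:=(\operatorname{Ob}(E)[-1])^\vee\to E,$$
functorial in $E$. In particular, a model exists when $E^\vee$ is mild.

The operation $\theta^P$ does not depend on $P$. To check this we may assume that $E^\vee$ is mild. The fibre of $E^\vee\to P^\vee$ lies in $D^{\le0}$, so $\operatorname{Ob}(E)=\operatorname{Ob}(P)$. Thus $P_E\to E$ factors through the model $P_E\to P$. Functoriality of flat pullback along $N(E)\to N(P)\to N(P_E)$ gives $\theta^P=\theta^{P_E}$.

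Call $T$ good if a model exists over it. Lemma 3.2 now defines $0^!_E$, and (Z1) holds. To prove (Z2) and (Z3), we may assume that $E^\vee$ and $E'^\vee$ are mild.

In (Z2), the map $\operatorname{Ob}(E)\to\operatorname{Ob}(E')$ is surjective, and its kernel has Tor-dimension at most $1$. So $P_{E'}\to P_E$ has a two-term cone, and $N(P_E)\to N(P_{E'})$ is smooth. This map commutes with $\rho$ and the two model maps. Functoriality of flat pullback gives (Z2).

In (Z3), there is an exact sequence
$$0\to\operatorname{Ob}(E)\to\operatorname{Ob}(E')\to Q^\vee\to0.$$
So $N(E')\to Q^\vee$ factors through $N(P_{E'})$, where its zero locus is $N(P_E)$. Thus $j$ is a base change of $N(P_E)\to N(P_{E'})$, and we may assume that $E$ and $E'$ are two-term.

Let $p,p'$ be the projections of $N(E),N(E')$, and let $v:N(E')\to Q^\vee$ be the smooth map of (L2). For $a\in A_*(X)$,
$$j_*p^*a=v^*0_*a=p'^*(c_{\rm top}(Q^\vee)\cap a).$$
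This is (Z3). ∎

## 6. Segre classes

Let $X$ be stratified and $L\in D^-_{\rm coh}(X)$. A cycle on $N(L)$ is *conic* if its components are $\mathbb G_m$-invariant. The fundamental cycle of an invariant closed substack is conic, because $\mathbb G_m$ is smooth and connected. Total Chern classes and their inverses act on $\prod_dA_d(X)$, since $A_d(X)=0$ for large $d$.

**Theorem 6.1.** *There are homomorphisms $s_L$ from conic cycles on $N(L)$ to $\prod_dA_d(X)$ with the following properties.*

**(S0)** *If $E$ is admissible and $\alpha$ is a conic $n$-cycle on $N(E)$, then*
$$c(E^\vee)^{-1}\cap s_E(\alpha)=0_E^!\alpha+(\text{terms of dimension}>n+\operatorname{rk}E).$$

**(S1)** *For projective $b:T\to X$, we have $s_Lb_*=b_*s_{L_T}$.*

**(S2)** *For an obstruction map $L'\to L$, we have $s_{L'}j_*=s_L$.*

**(S3)** *For a triangle $L'\to L\to K$ with $K$ admissible, we have $s_L\rho^*=c(K^\vee)\cap s_{L'}$.*

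**(S4)** *If $r$ is a nonzero invariant rational function on an integral invariant closed substack, then $s_L(\operatorname{div}r)=0$.*

*Proof.* **Step 1: admissible complexes.** Let $\mathcal L$ be the universal line bundle on $B\mathbb G_m$, and put $z=c_1(\mathcal L)$. The map $X\times\mathbb P^m\to X\times B\mathbb G_m$ is an $m$-approximation. So the projective bundle theorem gives
$$A_*(X\times B\mathbb G_m)=A_*(X)[z].$$

Over $X\times B\mathbb G_m$ we have $[N(E)/\mathbb G_m]=N(E\otimes\mathcal L^{-1})$. A conic $n$-cycle $\alpha$ descends to a cycle $\bar\alpha$ on this quotient. Write
$$0^!_{E\otimes\mathcal L^{-1}}\bar\alpha=\sum_{i\ge0}z^ia_i,\qquad a_i\in A_{n+\operatorname{rk}E+i}(X),$$
and define
$$s_E(\alpha)=c(E^\vee)\cap\sum_ia_i.\tag{3}$$

Flat pullback along $X\to X\times B\mathbb G_m$ gives $a_0=0^!_E\alpha$, which is (S0). Properties (S1) and (S4) hold because $0^!$ is a cycle operation. For admissible complexes, (S3) follows from (Z2) and the Whitney formula.

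For (S2), let $E'\to E$ have cone $Q[2]$. By (Z3), passing from $E$ to $E'$ multiplies $\sum z^ia_i$ by $c_{\rm top}(Q^\vee\otimes\mathcal L)$. At $z=1$ this factor is $c(Q^\vee)$. It cancels in (3), because $c(E'^\vee)=c(E^\vee)c(Q^\vee)^{-1}$.

**Step 2: the main component.** For an integral stack $Z$ over $X$, put
$$L_Z^\flat=\operatorname{cone}\big((\operatorname{tors}h^{-1}L_Z)[1]\to\tau_{\ge-1}L_Z\big).$$
This is functorial in $L$. The map $L_Z\to L_Z^\flat$ is an obstruction map, and the closed embedding $N(L_Z^\flat)\subset N(L_Z)$ is an equality over a dense open substack of $Z$. So $N(L^\flat_Z)$ contains every integral closed substack of $N(L_Z)$ that dominates $Z$.

Call $Z$ *adapted* if $L_Z^\flat$ is admissible. This holds if $L_Z$ is $(-1)$-mild. In that case $h^{-1}(L_Z^\flat)$ is locally free and the higher cohomology sheaves have Tor-dimension at most $1$. So adapted modifications exist. If $L$ is admissible, then every $Z$ is adapted and $L_Z^\flat=L_Z$.

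Let $Z$ be adapted and let $u:Z'\to Z$ be a dominant map of integral stacks. Then $u^*L_Z^\flat$ is admissible, so it lies in $D^{\ge-1}$ and has torsion-free $h^{-1}$. The map $L_{Z'}\to u^*L_Z^\flat$ is an obstruction map that is generically bijective on $h^{-1}$. Its kernel on $h^{-1}$ is therefore exactly the torsion. Hence $Z'$ is adapted and
$$L_{Z'}^\flat=u^*L_Z^\flat.\tag{4}$$

**Step 3: the definition and (S1).** Let $V\subset N(L)$ be integral, closed and invariant. Let $Z\subset X$ be the reduced closure of its image. Choose an adapted modification $Z'\to Z$, and let $V'\subset N(L^\flat_{Z'})$ be the strict transform of $V$. Define
$$s_L[V]=(Z'\to X)_*\,s_{L^\flat_{Z'}}[V'].\tag{5}$$

Suppose $b:T\to X$ is projective, with $T$ integral and adapted. Let $W\subset N(L_T)$ be an integral invariant closed substack that dominates $T$ and has image $V$. Write $b_*[W]=e[V]$, where $e=0$ if the dimension drops. We claim that
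$$b_*s_{L_T^\flat}[W]=e\cdot(Z'\to X)_*\,s_{L^\flat_{Z'}}[V'].\tag{6}$$

Indeed, $b(T)=Z$. Let $T'$ be the component of $T\times_ZZ'$ that is a modification of $T$, and let $W'$ be the strict transform of $W$. Then $[W']$ pushes forward to $[W]$ over $T$ and to $e[V']$ over $Z'$. By (4) and the admissible case of (S1), both sides of (6) equal the pushforward of $s_{L^\flat_{T'}}[W']$.

Taking $T$ to be a second adapted modification of $Z$ shows that (5) is independent of $Z'$. In general, (6) proves (S1). For admissible $L$ we can take $Z'=Z$, so (5) agrees with (3).

**Step 4: the remaining properties.** For (S2), choose $Z'$ adapted to both $L$ and $L'$. The induced map $L'^\flat_{Z'}\to L^\flat_{Z'}$ is an obstruction map of admissible complexes, so Step 1 applies.

For (S3), by (S1) we may assume that $X$ is integral and adapted to $L'$, and that the cycle lies on $N(L'^\flat)$. Let $E$ be the pushout of $L\leftarrow L'\to L'^\flat$. The triangle $L'^\flat\to E\to K$ shows that $E$ is admissible. Moreover $L\to E$ is an obstruction map and $N(E)=\rho^{-1}N(L'^\flat)$. Now apply (S2) and Step 1.

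For (S4), the cycle $\operatorname{div}_V(r)$ is the pushforward of $\operatorname{div}_{V'}(r)$, a cycle on $N(L^\flat_{Z'})$. Apply (S1), (S2) and Step 1. ∎

**Definition 6.2.** For a morphism $h:X\to\mathcal Y$ from a stratified stack to a higher stack, put
$$s(X/\mathcal Y)=s_{L_h}[\mathfrak C_h].$$

We compare this with the classical Segre class of a cone $C$,
$$s(C)=q_*\sum_j\zeta^j\cap[\mathbb P(C\oplus1)],$$
where $\zeta=c_1(\mathcal O(1))$ and $q$ is the projection.

**Proposition 6.3.** *Let $L=[\mathcal F\to B^\vee]$ in degrees $-1,0$, with $\mathcal F$ coherent and $B$ a vector bundle. For a $B$-invariant closed subcone $C\subset\operatorname{Spec}\operatorname{Sym}\mathcal F$, the fundamental cycle of $\mathfrak C=[C/B]$ satisfies*
$$s_L[\mathfrak C]=c(B)\cap s(C).$$

*Proof.* By (S3) for the triangle $L\to\mathcal F[1]\to B^\vee[1]$, we may assume $B=0$. Both sides are then additive in $[C]$, commute with projective pushforward, and are unchanged by enlarging the ambient abelian cone. As in (5), we may assume that $X$ is integral, that $C$ is integral and dominates $X$, and that $N(L)=F$ is a vector bundle of rank $e$.

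The classes in (3) satisfy $a_i\in A_{\dim C-e+i}(X)$. Since $\dim C\ge\dim X$, they vanish for $i>e$.

The smooth map $\mathbb P(F\oplus1)\to[F/\mathbb G_m]$ pulls $\mathcal L$ back to $\mathcal O(1)$, and $[C/\mathbb G_m]$ back to $\mathbb P(C\oplus1)$. Hence $[\mathbb P(C\oplus1)]=\sum_{i\le e}\zeta^iq^*a_i$. Since $q_*\zeta^jq^*=0$ for $j<e$, we get
$$s(C)=c(F)^{-1}\cap\sum_ia_i=s_L[C].\qquad∎$$

By (S2) and Proposition 6.3, our $s(f;V,F,T)$ is the class of [LW] whenever their theorem applies. If a scheme $X$ is closed in a smooth $M$, then (D1), (S3) and Proposition 6.3 give $s(X/\operatorname{Spec}k)=c(T_M)\cap s(X,M)$. So Definition 6.2 extends Fulton's canonical class to all stacks with affine stabilizers.

## 7. Proof of Theorem A

For use in §8 we allow the target to be a higher stack. Let $f:X\to\mathcal Y$ have a perfect obstruction theory $E\to L_f$, with $X$ a stratified stack. Let $T\to\mathcal Y$ be a higher stack such that $X_T$ is a stratified stack.

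Specialization in $M_f\times_{\mathcal Y}T$, along the coordinate $t$ of $\mathbb A^1\subset\mathbb P^1$, gives
$$\sigma:A^\circ_n(T)\to A^\circ_n(\mathfrak C_f\times_{\mathcal Y}T),\qquad\sigma(\alpha)=\operatorname{sp}_t(\alpha\times\mathbb G_m).$$
By §2.2, this is well defined and commutes with flat pullback and projective pushforward. For a pure-dimensional closed $W\subset T$, the stack $M_{X_W/W}$ is closed in $M_f\times_{\mathcal Y}T$ and flat over $\mathbb P^1$. Therefore
$$\sigma[W]=[\mathfrak C_{X_W/W}].\tag{7}$$

Using the closed embedding $j:\mathfrak C_f\to N(E)$, define
$$f^!=0_E^!\circ j_*\circ\sigma:\ A_n^\circ(T)\to A_{n+\operatorname{rk}E}(X_T).$$
This commutes with flat pullback and projective pushforward.

Suppose $T$ has pure dimension $n$. By (D3), $E|_{X_T}\to L_{X_T/T}$ is an obstruction map. So (7), (S2) and (S0) give
$$f^![T]=0^!_E[\mathfrak C_{X_T/T}]=\big\{c(E^\vee)^{-1}\cap s(X_T/T)\big\}_{n+\operatorname{rk}E},\tag{8}$$
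and the components of smaller dimension vanish. Formula (8) also shows that, after any base change of $f$, the restricted family is the virtual pullback for the pulled-back obstruction theory.

Now let $\mathcal Y=Y$ be a stack. Lemma 3.3 extends $f^!$ to an operation $f^!_\phi$ on Kresch's groups. Thus
$$f^!_\phi[V,F,T]=q_*(p^*)^{-1}i_*f^![V].$$
Chern classes commute with $q_*$, $p^*$ and $i_*$. So (8), applied to $V$, proves formula (1) and the vanishing statement. By Proposition 4.1, the right side of (1) depends on $E$ only through $[E]\in K_0(X)$.

Finally, suppose $f$ is of DM type, so that $E$ is two-term. Manolache's pullback, taken with integer coefficients as in [LW], is an operation [Ma, Thm 4.1]. It sends $[V]$ to the class whose pullback to $N(E)|_{X_V}$ is $[\mathfrak C_{X_V/V}]$. By (Z1), ours does the same. The two operations therefore agree. ∎

By (Z2), $f^![Y]$ can be computed on any presentation of $N(E)$ by a vector bundle, by pulling back the cone and intersecting with the zero section. This is the construction of the virtual class in [AP, §8].

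## 8. Proof of Theorem B

**Lemma 8.1.** *Let $X$ be stratified, let $h:X\to\mathcal Y$ be a morphism to a higher stack, and let $\pi:\mathcal Y\to\mathcal Y'$ be smooth. Suppose $h$ and $\pi h$ have perfect obstruction theories $G$ and $G'$ with $[G']=[G]+[h^*L_\pi]$. Then $h^!\pi^*=(\pi h)^!$ on $A^\circ_*(\mathcal Y')$. If $\mathcal Y$ and $\mathcal Y'$ are stacks, the same holds on $A_*(\mathcal Y')$.*

*Proof.* After base change, it suffices to treat the fundamental class of an integral $\mathcal Y'$. For the last assertion this uses that both sides are operations.

There is a triangle $L_{\pi h}\to L_h\to K$, where $K=h^*L_\pi[1]$ is admissible. By (D1) and (S3),
$$s(X/\mathcal Y)=c(K^\vee)\cap s(X/\mathcal Y').$$
We also have $[G]=[G']+[K]$ and $\dim\mathcal Y+\operatorname{rk}G=\dim\mathcal Y'+\operatorname{rk}G'$. Now apply (8). ∎

We turn to Theorem B. Both sides of the formula are obtained from the corresponding classes for $[V]$ by applying $q_*(p^*)^{-1}i_*$. After base change to $V$, we may therefore assume that $Z$ is integral of dimension $n$. We must show that
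$$f^!g^![Z]=\big\{c(G^\vee)^{-1}\cap s(X/Z)\big\}_{n+\operatorname{rk}G}.\tag{9}$$

**Step 1: writing the composite as one intersection.** Let $\mathfrak E=N(E_g)$, and let $e:X\to\mathfrak E$ be $f$ followed by the zero section. We have $L_{Y/\mathfrak E}=E_g$, and the projection $\mathfrak E\to Y$ splits the triangle $f^*L_{Y/\mathfrak E}\to L_e\to L_f$. So $L_e=L_f\oplus f^*E_g$, and $G$ is a perfect obstruction theory for $e$. We claim that
$$e^!\alpha=f^!\,0^!_{E_g}\alpha\qquad\text{for all }\alpha\in A_*^\circ(\mathfrak E).\tag{10}$$

Both sides commute with projective pushforward in $Y$. By Lemma 3.2(a), we may assume that $E_g$ has a model $P$. This gives smooth maps
$$\mathfrak E\xrightarrow{\pi}N(P)\xrightarrow{p}Y.$$
As above, $\pi e$ has the perfect obstruction theory $E_f\oplus f^*P$. The classes of $L_\pi$ and $L_p$ are the pullbacks of $[P]-[E_g]$ and $-[P]$. So Lemma 8.1 applies to both $\pi$ and $p$.

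Write $\alpha=\pi^*\alpha'$. By the definition of $0^!$, we have $\alpha'=p^*\gamma$ in $A_*(N(P))$, where $\gamma=0^!_{E_g}\alpha$. Hence
$$e^!\alpha=(\pi e)^!\alpha'=(\pi e)^!p^*\gamma=f^!\gamma,$$
which is (10).

The map $e$ factors through a map $h:X\to\mathfrak C_g$. So $X\times_{\mathfrak E}\mathfrak C_g=X$, and $G\to L_e\to L_h$ is an obstruction map by (D3). Taking $\alpha=[\mathfrak C_g]$ in (10) and using (8), we obtain
$$f^!g^![Z]=0_G^![\mathfrak C_h],\qquad\mathfrak C_h\subset N(L_h)\subset N(G).\tag{11}$$

The cones $\mathfrak C_h$ and $\mathfrak C_{gf}$ need not have the same Segre class. We will construct a conic cycle that is rationally equivalent to the first and has the Segre class of the second.

**Step 2: a conic cycle with Segre class $s(X/Z)$.** Consider
$$H:X\times\mathbb P^1\to Y\times\mathbb P^1\to M_g,$$
and let $t$ be the coordinate on $\mathbb P^1$. Away from $t=0$ this map is $gf\times\mathrm{id}$, and at $t=0$ it is $h$. Its source and target are flat over $\mathbb P^1$, so $L_H$ restricts to $L_h$ at $t=0$. Thus $N(L_H)$ has fibre $N(L_h)$ over $0$, and equals $N(L_{gf})\times(\mathbb P^1\smallsetminus0)$ elsewhere.

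Write $[\mathfrak C_{gf}]=\sum m_i[C_i]$. Let $\overline C_i$ be the closure of $C_i\times(\mathbb P^1\smallsetminus0)$ in $N(L_H)$. These closures are invariant under scaling, and so is the function $t$. Hence
$$\beta:=\operatorname{sp}_t[\mathfrak C_{gf}\times\mathbb G_m]$$
is a conic $n$-cycle on $N(L_h)$, and
$$\sum m_i\operatorname{div}_{\overline C_i}(t)=\beta-[\mathfrak C_{gf}\times\{\infty\}].$$
Apply $s_{L_H}$, use (S4) and (S1), and push forward along $X\times\mathbb P^1\to X$. This gives
$$s_{L_h}(\beta)=s(X/Z).\tag{12}$$

**Step 3: $\beta$ is rationally equivalent to $[\mathfrak C_h]$.** Consider the deformation space $M_H$, with deformation parameter $u$. It also carries the parameter $t$, through $M_H\to M_g$. Restrict to the locus where $t$ and $u$ are finite. Then $\{tu\ne0\}=Z\times\mathbb G_m^2$ and
$$\{t=u=0\}=\mathfrak C_H|_{t=0}\subset N(L_h).$$

Specializing $[Z\times\mathbb G_m^2]$ in $u$ gives $[\mathfrak C_{gf}\times\mathbb G_m]$. Specializing this in $t$ gives $\beta$.

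In the other order, specializing in $t$ gives $[\mathfrak C_g\times\mathbb G_m]$. Specializing this in $u$ gives $[\mathfrak C_h]$, by (7) for the morphism $H$ and the substack $\mathfrak C_g\subset M_g$.

By Lemma 2.1(b),
$$\beta=[\mathfrak C_h]\quad\text{in }A_n^\circ(N(L_h)).\tag{13}$$

**Step 4: conclusion.** The map $0^!_G$ respects all rational equivalences, whether or not they are invariant under scaling. So (11) and (13) give $f^!g^![Z]=0^!_G\beta$. Since $\beta$ is conic, (S0), (S2) and (12) give
$$0^!_G\beta=\big\{c(G^\vee)^{-1}\cap s_{L_h}(\beta)\big\}_{n+\operatorname{rk}G}=\big\{c(G^\vee)^{-1}\cap s(X/Z)\big\}_{n+\operatorname{rk}G}.$$
This is (9), and Theorem B is proved. ∎

*Proof of Corollary C.* The complexes $E_{gf}$ and $G$ have the same class in $K_0(X)$. So they have the same rank, and their duals have the same Chern classes. By Theorems A and B, $(gf)^!$ and $f^!g^!$ agree on every generator of $A_*(Z)$. ∎

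## References

[AP] D. Aranha, P. Pstrągowski, *The intrinsic normal cone for Artin stacks*, Ann. Inst. Fourier 74 (2024). Numbering follows arXiv:1909.07478.

[BF] K. Behrend, B. Fantechi, *The intrinsic normal cone*, Invent. Math. 128 (1997), 45–88.

[CL] H.-L. Chang, J. Li, *Semi-perfect obstruction theory and Donaldson–Thomas invariants of derived objects*, Comm. Anal. Geom. 19 (2011).

[EG] D. Edidin, W. Graham, *Equivariant intersection theory*, Invent. Math. 131 (1998).

[Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[HL] Y. Hu, J. Li, *Derived resolution property for stacks, Euler classes and applications*, arXiv:1009.5109.

[Kh] A. A. Khan, *Intersection theory on derived stacks*, arXiv:1909.01332.

[Ki] S. Kimura, *Fractional intersection and bivariant theory*, Comm. Algebra 20 (1992).

[KKP] B. Kim, A. Kresch, T. Pantev, *Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee*, J. Pure Appl. Algebra 179 (2003), 127–136.

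[Kr] A. Kresch, *Cycle groups for Artin stacks*, Invent. Math. 138 (1999), 495–536.

[Kr2] A. Kresch, *Canonical rational equivalence of intersections of divisors*, Invent. Math. 136 (1999), 483–496.

[LW] X. Lu, R. Webb, *Siebert's formula for virtual pullbacks*, arXiv preprint, September 2026.

[Ma] C. Manolache, *Virtual pull-backs*, J. Algebraic Geom. 21 (2012); arXiv:0805.2065.

[Po] F. Poma, *Virtual classes of Artin stacks*, arXiv:1211.4339.

[Ro] M. Rost, *Chow groups with coefficients*, Doc. Math. 1 (1996).

[Si] B. Siebert, *Virtual fundamental classes, global normal cones and Fulton's canonical classes*, arXiv:math/0509076.

[St] *The Stacks Project*, chapter "Chow Homology and Chern Classes".

[Th] R. P. Thomas, *A K-theoretic Fulton class*, arXiv:1810.00079.
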